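\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\del}{\partial}
\newcommand{\dirac}{\mathcal{D}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\shadow}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}^{\mathrm{r1}}_\Gamma}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\title{A short proof of equidistribution in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blayac and Zhu that orbits and primitive closed geodesics equidistribute in a rank-one properly convex projective orbifold with finite Sullivan measure. We do not assume mixing, the Hopf--Tsuji--Sullivan--Roblin dichotomy, or non-arithmeticity of the length spectrum.

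The proof rests on one identity: any limit of the orbital counting measures is an integral kernel for the corresponding weak limit of the geodesic flow. This identity first yields mixing, and then determines the limit measure.
\end{abstract}

\maketitle

The idea of counting orbit points and closed geodesics by means of mixing goes back to Margulis \cite{Mar}, who applied it to closed manifolds of negative curvature. Roblin \cite{Rob} combined it with the conformal densities of Patterson and Sullivan \cite{Pat,Sul}, and so treated discrete groups acting on CAT($-1$) spaces with finite Sullivan measure and non-arithmetic length spectrum. Link \cite{Lin} carried his method over to rank-one CAT(0) spaces.

The geodesic flow of a convex projective manifold has been studied from this point of view by Benoist \cite{Ben04}, Crampon--Marquis \cite{CM}, Bray \cite{Bra} and Zhu \cite{Zhu}, among others. Blayac and Zhu \cite{BZ} proved Roblin's equidistribution theorems for all such manifolds and orbifolds which are non-elementary rank-one and have finite Sullivan measure.

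Their proof has three layers. The length spectrum is shown to be non-arithmetic, by reduction to strongly irreducible groups and results of Benoist on linear groups. The Hopf--Tsuji--Sullivan--Roblin dichotomy and mixing are taken from Blayac's paper \cite{Bla}. Finally, mixing is converted into equidistribution by two-sided comparisons between flow boxes, enlarged and contracted shadows, and enlarged and contracted cones.

In this paper we replace all three layers by one short argument. The main saving comes from passing to a limit of the counting measures at the outset. The comparisons then become a single exact formula, and the same formula proves mixing.

\subsection{Main results}

By a \textbf{domain} we mean an open subset $\Omega$ of a real projective space $\proj(V)$ which is convex and bounded in some affine chart. It carries the Hilbert metric $d$, which is invariant under the group $\Aut(\Omega)$ of projective transformations preserving $\Omega$. Motion along straight lines defines the geodesic flow $(g^t)$ on the unit tangent bundle $S\Omega$. Rank-one groups are defined in \S\ref{sec:rk1}, and conformal densities and Sullivan measures in \S\ref{sec:ps}.

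\begin{introthm}[Blayac--Zhu \cite{BZ}]\label{thm:A}
Let $\Gamma$ be a non-elementary rank-one discrete group of automorphisms of a domain $\Omega$, with critical exponent $\delta$. Let $(\mu_x)_{x\in\Omega}$ be a $\Gamma$-equivariant conformal density of dimension $\delta$ whose Sullivan measure $m_\Gamma$ on $S\Omega/\Gamma$ is finite.
\begin{enumerate}[(i)]
\item (Theorem~\ref{thm:orbits}) For all $x,y\in\Omega$,
\[
\delta\|m_\Gamma\|e^{-\delta T}\sum_{\substack{\gamma\in\Gamma\\ d(x,\gamma y)\le T}}\dirac_{\gamma y}\otimes\dirac_{\gamma^{-1}x}\xrightarrow[T\to+\infty]{}\mu_x\otimes\mu_y
\qquad\text{in } C(\overline\Omega\times\overline\Omega)^*.
\]
\item (Theorem~\ref{thm:geodesics}) Let $\Gr(L)$ be the set of periodic orbits of the flow on $S\Omega/\Gamma$ which lift to axes of rank-one elements and have least period at most $L$. Then
\[
\delta Le^{-\delta L}\sum_{c\in\Gr(L)}\dirac_c\xrightarrow[L\to+\infty]{}\frac{m_\Gamma}{\|m_\Gamma\|}
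\qquad\text{in } C_c(S\Omega/\Gamma)^*.
\]
\end{enumerate}
\end{introthm}

We write $\dirac_x$ for the unit mass at $x$, and $\dirac_c$ for the flow-invariant probability measure on $c$. The domain need not be strictly convex or have $C^1$ boundary, and $\Gamma$ may be reducible or have torsion. The paper \cite{BZ} also has a theorem on geometrically finite groups, which combines Theorem~\ref{thm:A} with a separate analysis of cusps; we do not revisit that analysis.

Here is the proof in outline. Fix $o\in\Omega$, write $|\gamma|=d(o,\gamma o)$, and set
\begin{equation}\label{eq:nuT}
\nu_T=e^{-\delta T}\sum_{\gamma\in\Gamma}\dirac_{z_T(\gamma)},\qquad z_T(\gamma)=(\gamma o,\ \gamma^{-1}o,\ |\gamma|-T).
\end{equation}
Let $T\to\infty$ along a sequence for which $\nu_T$ has a limit $\nu$, and the operators $F\mapsto F\circ g^T$ on $L^2(m_\Gamma)$ have a weak limit $P$. One change of variables shows that $\nu$ is an integral kernel for $P$ (Proposition~\ref{prop:kernel}). By the shape of this kernel, every function in the range of $P$ is constant on stable horospheres. As $P$ is normal, the range of $P^*P$ consists of functions constant on both stable and unstable horospheres, and such functions are constant. So $P$ is the projection onto the constants, and the kernel formula now determines $\nu$. Both parts of Theorem~\ref{thm:A} are obtained by integrating against $\nu$.

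Beyond the construction of $m_\Gamma$, which is needed to state the theorem, we use only basic properties of the Hilbert metric, standard measure theory and functional analysis, Poincar\'e recurrence, and Brouwer's fixed point theorem.

\subsection{Earlier proofs and sources of the ideas}

That correlations of the flow can be written as sums over the group is the basis of \cite{Mar,Rob}. Two recent implementations are close to ours. Blayac--Canary--Zhu--Zimmer \cite{BCZZ} pass directly from mixing to closed geodesics, for convergence groups. Edwards--Lee--Oh \cite{ELO} assume local mixing for a Zariski-dense transverse group, compare correlations with smoothed counting sums, and obtain limit theorems for the analogue of \eqref{eq:nuT}. Neither setting contains Theorem~\ref{thm:A}, where $\del\Omega$ may contain segments, and in both mixing is a separate input to the counting argument.

Proving mixing through weak limits that are invariant along both horospherical foliations, and through the periods which cross-ratios then produce, is the method of Babillot \cite{Bab} and Coud\`ene \cite{Cou}. The use of the algebraic nature of cross-ratios to exclude arithmeticity comes from Benoist \cite{Ben00}; here it reduces to running a linear recurrence backwards.

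The conclusions of Lemma~\ref{lem:closing}, Proposition~\ref{prop:regular} and Theorem~\ref{thm:mixing} are due to Blayac \cite{Bla}. We derive the first two from one lemma on recurrent geodesics. It is a version of Ballmann's flat half-plane argument \cite{Bal}, whose convex projective forms are due to Islam \cite{Isl} and Blayac. Lemma~\ref{lem:shadow} uses Sullivan's shadows \cite{Sul}, and a similar bound appears in \cite{BZ}. All of these statements are proved below.

\subsection*{Organization}
Sections~\ref{sec:hg} and~\ref{sec:rk1} contain the convex geometry. Section~\ref{sec:ps} introduces the measures and the limits $\nu$. Section~\ref{sec:mixing} proves the kernel formula and mixing. Sections~\ref{sec:orbits} and~\ref{sec:geodesics} prove the two parts of Theorem~\ref{thm:A}. A reader who grants the results that \cite{BZ} quotes from \cite{Bla} can skip the proof of Proposition~\ref{prop:regular}, as well as \S\ref{sub:biinv} and \S\ref{sub:normal}.

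\section{Hilbert geometry}\label{sec:hg}

\subsection{The Hilbert metric}
Fix an affine chart in which $\Omega$ is bounded, and write $[x\,y]$ for the segment between two points of $\overline\Omega$. If $a,x,y,b$ are aligned in this order, with $x,y\in\Omega$ and $a,b\in\del\Omega$, then
\[
d(x,y)=\frac12\log\frac{|ay|\,|bx|}{|ax|\,|by|}.
\]
This metric is proper, segments are geodesics, and discrete subgroups of $\Aut(\Omega)$ act properly discontinuously. A vector $v\in S\Omega$ has a foot-point $\pi v$, endpoints $v^\pm\in\del\Omega$, and an opposite $\iota v$. Two elementary facts will be used repeatedly; the second is read off from the formula for $d$.
\begin{enumerate}
\item[(F1)] If $x_n\to x$ and $y_n\to y$ in $\overline\Omega$, and $[x\,y]$ meets $\Omega$, then $[x_n\,y_n]$ meets a fixed compact subset of $\Omega$ for large $n$.
\item[(F2)] If $x_n\to x$ and $y_n\to y\neq x$, where $x_n,y_n\in\Omega$ and $d(x_n,y_n)$ is bounded, then $[x\,y]$ can be prolonged in $\overline\Omega$ beyond both of its ends.
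\end{enumerate}

Let $\cone\subset V$ be an open convex cone over $\Omega$. We use the same letter for a point of $\overline\Omega$ and for a lift of it to $\overline\cone$. Call a linear form \textbf{positive} if it is positive on $\cone$. The positive forms of norm one form a compact set, and we have the classical formula \cite{Bir}
\begin{equation}\label{eq:cone}
2d(x,y)=\log M(x,y)+\log M(y,x),\qquad M(x,y)=\max_{\alpha\text{ positive}}\frac{\alpha(x)}{\alpha(y)}.
\end{equation}
The function $M$ is continuous and positive on $(\overline\cone\smallsetminus\{0\})\times\cone$.

\subsection{Regular boundary points}
A point $\xi\in\del\Omega$ is \textbf{strongly extremal} if $[\xi\,z]$ meets $\Omega$ for every $z\in\overline\Omega\smallsetminus\{\xi\}$. It is $C^1$ if, up to scale, only one positive form $\alpha_\xi$ vanishes at $\xi$. We call $\xi$ \textbf{regular} if it has both properties; then $\xi$ is the only zero of $\alpha_\xi$ in $\overline\Omega$. The regular points form a $G_\delta$ subset $\del_{\mathrm{reg}}\Omega$ of $\del\Omega$.

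\begin{lem}\label{lem:contract}
Let $\xi,\xi'\in\del\Omega$ be strongly extremal.
\begin{enumerate}[(a)]
\item If $x_n\to\xi$ and $d(x_n,y_n)$ is bounded, then $y_n\to\xi$.
\item If $\gamma_n\in\Aut(\Omega)$ satisfy $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\xi'$, then $\gamma_n\to\xi$ locally uniformly on $\overline\Omega\smallsetminus\{\xi'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
A segment which meets $\Omega$ cannot be prolonged in $\overline\Omega$ beyond a boundary point, so (a) follows from (F2). For (b), let $z_n\to z\ne\xi'$. By (F1), the segment $[\gamma_n^{-1}o\ z_n]$ passes at bounded distance from $o$. Hence $[o\ \gamma_nz_n]$ contains a point at bounded distance from $\gamma_no$, and this point tends to $\xi$ by (a). Any accumulation point $z'$ of $\gamma_nz_n$ therefore has $\xi\in[o\,z']$, which forces $z'=\xi$.
\end{proof}

\subsection{Horofunctions and Gromov products}
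For points of $\Omega$, put
\[
\beta_z(x,y)=d(x,z)-d(y,z),\qquad 2\gp zw=d(o,z)+d(o,w)-d(z,w).
\]
For $p\in[z\,w]\cap\Omega$ and $x\in\Omega$ we have
\begin{equation}\label{eq:gromov}
2\gp zw=\beta_z(o,p)+\beta_w(o,p),\qquad \beta_w(x,o)=d(o,x)-2\gp xw .
\end{equation}
In particular $0\le\gp zw\le d(o,p)$. The next lemma is well known; compare \cite{Wal,Bra}.

\begin{lem}\label{lem:busemann}
Let $X=\Omega\cup\del_{\mathrm{reg}}\Omega$. The function $\beta_z(x,y)$ extends continuously to $z\in X$. The Gromov product extends continuously to all pairs in $X^2$ other than the pairs $(\xi,\xi)$ with $\xi\in\del\Omega$. The extensions satisfy \eqref{eq:gromov}, and for distinct regular points
\begin{equation}\label{eq:algebraic}
e^{-4\gp\xi\eta}=\frac{\alpha_\xi(\eta)\,\alpha_\eta(\xi)}{k(\xi)\,k(\eta)},\qquad\text{where } k(\xi)=M(\xi,o)\,\alpha_\xi(o).
\end{equation}
\end{lem}

\begin{proof}
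Let $z_n\in\cone$ tend to a lift of a regular point $\xi$, and let $\alpha_n$ be a positive form of norm one realizing $M(x,z_n)$. Since $M(x,z_n)\ge\alpha_\xi(x)/\alpha_\xi(z_n)\to\infty$, we have $\alpha_n(z_n)\to0$, so $\alpha_n$ tends to a multiple of $\alpha_\xi$. Thus
\[
\frac{M(x,z_n)}{M(y,z_n)}\le\frac{\alpha_n(x)}{\alpha_n(y)}\longrightarrow\frac{\alpha_\xi(x)}{\alpha_\xi(y)}.
\]
Exchanging $x$ and $y$ gives the opposite bound, and so by \eqref{eq:cone}
\[
2\beta_{z_n}(x,y)\longrightarrow\log\frac{M(\xi,x)\,\alpha_\xi(x)}{M(\xi,y)\,\alpha_\xi(y)}=:2\beta_\xi(x,y).
\]
As $\beta$ is $1$-Lipschitz in $x$ and in $y$, the extension is jointly continuous. The first formula in \eqref{eq:gromov} then extends the Gromov product, because $p$ can locally be chosen to depend continuously on $(z,w)$. For \eqref{eq:algebraic}, take $p=\xi+\eta$ and note that $M(\xi,p)=M(\eta,p)=1$.
\end{proof}

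\section{The rank-one condition}\label{sec:rk1}

Let $\Gamma\le\Aut(\Omega)$ be discrete. Following Islam \cite{Isl}, we call $\gamma\in\Gamma$ \textbf{rank-one} if it has infinite order and preserves a line of $\Omega$ with regular endpoints. Such an element fixes no point of $\Omega$. It therefore translates this line, its \textbf{axis}, by some $\ell(\gamma)>0$, from one endpoint $\gamma^-$ towards the other, $\gamma^+$. By Lemma~\ref{lem:contract}, it has north-south dynamics: $\gamma^{\pm n}\to\gamma^\pm$ on $\overline\Omega\smallsetminus\{\gamma^\mp\}$.

\textbf{From now on $\Gamma$ is non-elementary rank-one}: it contains a rank-one element $\gamma_0$, which we fix, and it is not virtually cyclic.

\begin{lem}\label{lem:three}
Every non-empty closed $\Gamma$-invariant set $\Lambda\subset\del\Omega$ contains $\gamma_0^-$, $\gamma_0^+$ and a third point.
\end{lem}

\begin{proof}
By north-south dynamics, it suffices to exclude $\Lambda\subset\{\gamma_0^-,\gamma_0^+\}$. We show that $\Gamma$ would then preserve the axis of $\gamma_0$; acting properly on a line, it would be virtually cyclic. This is clear if $\Lambda$ has two points, so suppose that $\Lambda=\{\xi\}$, say with $\xi=\gamma_0^+$. Let $h\in\Gamma$ and let $x$ be on the axis. For $n\geq 0$, the points $\gamma_0^nx$ and $h\gamma_0^nx$ have lifts $x+c_n\xi$ and $hx+\lambda c_n\xi$, with $c_n\ge0$ and $\lambda>0$. By \eqref{eq:cone} they stay at bounded distance. So $\gamma_0^{-n}h\gamma_0^n$ takes some value twice. Thus $h$ commutes with a non-trivial power of $\gamma_0$, and preserves its set of fixed points in $\overline\Omega$, which is $\{\gamma_0^-,\gamma_0^+\}$.
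\end{proof}

\subsection{Recurrent geodesics}
Call two points $\eta,\xi\in\del\Omega$ \textbf{far apart} if there is no $\zeta$ with $[\eta\,\zeta]\cup[\zeta\,\xi]\subset\del\Omega$. This condition is open, by compactness of $\del\Omega$. It holds for distinct regular points, and it implies that $[\eta\,\xi]$ meets $\Omega$. Call $v\in S\Omega$ \textbf{recurrent} if its image in $S\Omega/\Gamma$ is recurrent in both time directions.

\begin{lem}\label{lem:recurrent}
If the endpoints of a recurrent vector are far apart, then they are regular.
\end{lem}

\begin{proof}
Let $\eta=v^-$ and $\xi=v^+$, and choose $t_n\to+\infty$ and $\gamma_n\in\Gamma$ with $\gamma_ng^{t_n}v\to v$. Then $\gamma_n\eta\to\eta$ and $\gamma_n\xi\to\xi$. The points $x_n=\pi g^{t_n}v$ tend to $\xi$, while $\gamma_nx_n\to\pi v$ and $\gamma_n\pi v\to\eta$.

Suppose that $[\xi\,\zeta]\subset\del\Omega$ for some $\zeta\neq\xi$. We may assume that this segment cannot be prolonged beyond $\zeta$, and that $\gamma_n\zeta\to\zeta'$. Then $[\xi\,\zeta']\subset\del\Omega$, so $[\eta\,\zeta']$ meets $\Omega$. By (F1) there are $y_n\in[\eta\,\zeta]\cap\Omega$ such that $d(x_n,y_n)=d(\gamma_nx_n,\gamma_ny_n)$ is bounded. A subsequence of $(y_n)$ tends to $\eta$ or to $\zeta$. This contradicts (F2), as $[\xi\,\eta]$ cannot be prolonged beyond $\eta$, nor $[\xi\,\zeta]$ beyond $\zeta$. So $\xi$ is strongly extremal, and by symmetry so is $\eta$. Lemma~\ref{lem:contract}(a) now gives $\gamma_nz\to\eta$ for all $z\in\Omega$.

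Let $\alpha,\alpha'$ be positive forms vanishing at $\xi$. Rescale $\alpha\circ\gamma_n^{-1}$ and $\alpha'\circ\gamma_n^{-1}$ to positive forms $\alpha_n,\alpha_n'$ of norm one, and pass to a subsequence along which these converge. The limits vanish at $\xi$, hence not at $\eta$. So $(\alpha_n/\alpha_n')(\gamma_nz)$ has a positive limit independent of $z\in\Omega$. But it equals $\lambda_n\cdot(\alpha/\alpha')(z)$, with $\lambda_n$ independent of $z$. Therefore $\alpha/\alpha'$ is constant, and $\xi$ is $C^1$. By symmetry, so is $\eta$.
\end{proof}

\subsection{A closing lemma}

\begin{lem}\label{lem:closing}
Let $\gamma_n\in\Gamma$ satisfy $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\xi'$, where $\xi,\xi'$ are distinct regular points. Then $\gamma_n$ is rank-one for large $n$, and
\[
\gamma_n^+\to\xi,\qquad \gamma_n^-\to\xi',\qquad |\gamma_n|-\ell(\gamma_n)\to2\gp{\xi'}\xi .
\]
\end{lem}

\begin{proof}
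Take a closed disc around $\xi$ in the sphere $\del\Omega$, not containing $\xi'$. By Lemma~\ref{lem:contract}(b), $\gamma_n$ eventually maps it into itself, and Brouwer's theorem gives fixed points $p_n\to\xi$. Applying this to $\gamma_n^{-1}$ gives fixed points $q_n\to\xi'$. For large $n$ the points $q_n,p_n$ are far apart, and the line between them contains a point $x_n$ at bounded distance from $o$. Since $\gamma_nx_n\to\xi$, the element $\gamma_n$ translates this line towards $p_n$. The vectors tangent to the line are thus recurrent, and $p_n,q_n$ are regular by Lemma~\ref{lem:recurrent}.

Finally, $\beta_{p_n}(\gamma_n^{-1}x,x)$ is independent of $x$, because $\gamma_n$ fixes $p_n$. It equals $\ell(\gamma_n)$ when $x$ is on the axis. By \eqref{eq:gromov}, it equals $|\gamma_n|-2\gp{\gamma_n^{-1}o}{p_n}$ when $x=o$.
\end{proof}

\section{Patterson--Sullivan and Sullivan measures}\label{sec:ps}

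\subsection{Conformal densities and Sullivan measures}
We recall the definitions used in \cite{Bla,BZ}. The horoboundary $\del_{\mathtt h}\Omega$ consists of the limits of the functions $\beta_z$ as $z$ leaves every compact subset of $\Omega$. The identity of $\Omega$ extends continuously to a map $\del_{\mathtt h}\Omega\to\del\Omega$ \cite[Th.\,1.3]{Wal}. By Lemma~\ref{lem:busemann}, a regular point has exactly one preimage.

A $\Gamma$-equivariant \textbf{conformal density} of dimension $\delta\ge0$ is a family $(\mu_x)_{x\in\Omega}$ of non-zero finite measures on $\del_{\mathtt h}\Omega$ with
\[
\gamma_*\mu_x=\mu_{\gamma x},\qquad d\mu_x(\xi)=e^{-\delta\beta_\xi(x,y)}\,d\mu_y(\xi).
\]
We keep the same names for their images on $\del\Omega$, and write $\mu=\mu_o$. The \textbf{Sullivan measure} on $S\Omega$ is
\begin{equation}\label{eq:sullivan}
dm=e^{2\delta\gp\eta\xi}\,d\mu(\eta)\,d\mu(\xi)\,ds .
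\end{equation}
Here $(\eta,\xi)$ runs over the pairs of horofunctions whose images are joined by a line of $\Omega$, $ds$ is length along this line oriented towards $\xi$, and $\gp\eta\xi$ is defined by the first formula in \eqref{eq:gromov}. This is a Radon measure, invariant under $\Gamma$, the flow and $\iota$.

For $f$ bounded with bounded support in $S\Omega$, let $\bar f=\sum_{\gamma\in\Gamma}f\circ\gamma$, a bounded function on $S\Omega/\Gamma$. The quotient measure $m_\Gamma$ is defined by $\int\bar f\,dm_\Gamma=\int f\,dm$. Every function in $C_c(S\Omega/\Gamma)$ equals $\bar f$ for some $f\in C_c(S\Omega)$.

\textbf{From now on $m_\Gamma$ is finite.} Let $\Lambda\subset\del\Omega$ be the support of $\mu$. Lemma~\ref{lem:three} applies to it.

\begin{prop}\label{prop:regular}
The measure $\mu$ is concentrated on $\del_{\mathrm{reg}}\Omega$ and has no atoms, and $\delta>0$.
\end{prop}

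\begin{proof}
Choose neighborhoods $U^\pm$ of $\gamma_0^\pm$ in $\del\Omega$ such that all pairs in $U^-\times U^+$ are far apart. By Poincar\'e recurrence and Lemma~\ref{lem:recurrent}, $\mu\otimes\mu$-almost every such pair consists of regular points. Since $\mu(U^-)>0$, almost every point of $U^+$ is regular. The translates $\gamma_0^{-n}U^+$ cover all of $\del\Omega$ except the regular point $\gamma_0^-$. This proves the first claim.

If $\delta$ were zero, then $\mu$ would be $\gamma_0$-invariant, hence supported on $\{\gamma_0^-,\gamma_0^+\}$, contrary to Lemma~\ref{lem:three}. If $\xi$ were an atom, then the vectors pointing to $\xi$ would have positive measure, so one of them would satisfy $\gamma_ng^{t_n}v\to v$ with $t_n\to+\infty$. Then $\beta_\xi(o,\gamma_n^{-1}o)=t_n+O(1)$, and $\mu\{\gamma_n\xi\}=e^{\delta\beta_\xi(o,\gamma_n^{-1}o)}\mu\{\xi\}$ would be unbounded.
\end{proof}

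So $m$-almost every vector $v$ has regular endpoints. We describe such a vector by its \textbf{Hopf coordinates} $(\eta,\xi,s)=(v^-,v^+,\beta_{v^+}(o,\pi v))$, on which it depends continuously. In these coordinates $m$ is given by \eqref{eq:sullivan}, and
\[
g^T(\eta,\xi,s)=(\eta,\xi,s+T),\qquad \iota(\eta,\xi,s)=(\xi,\eta,2\gp\eta\xi-s).
\]

\subsection{Shadows and limits of orbital measures}
Every point of $\overline\Omega$ is joined through $\Omega$ to at least one of the points $\gamma_0^\pm\in\Lambda$. With (F1), this gives:
\begin{enumerate}
\item[(F3)] Every point of $\overline\Omega$ has a neighborhood $W$ for which there is an open set $W'\subset\del\Omega$ with $\mu(W')>0$, such that all segments from $W$ to $W'$ meet a fixed ball of $\Omega$.
\end{enumerate}
We regard the measures $\nu_T$ of \eqref{eq:nuT} as measures on $Z=\overline\Omega\times\overline\Omega\times[-\infty,\infty)$, with coordinates $(\xi,\xi',t)$. The sets $\{t\le r\}$ are compact.

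\begin{lem}\label{lem:shadow}
Every sequence $T\to+\infty$ has a subsequence along which $\nu_T$ converges in $C_c(Z)^*$. There is $C>0$ such that, for any limit $\nu$ and any $r\in\real$, the restriction of $\nu$ to $\{r-1<t<r\}$ has both its $\xi$-marginal and its $\xi'$-marginal bounded by $Ce^{\delta r}\mu$. For $\nu$-almost every $(\xi,\xi',t)$, the points $\xi,\xi'$ are regular and $t$ is finite.
\end{lem}

\begin{proof}
By (F3) and compactness there are $R,c>0$ such that, for each $z\in\overline\Omega$, the points $\xi$ for which $[z\,\xi]$ meets $B(o,R)$ have $\mu$-measure at least $c$. Take $z=\gamma^{-1}o$ and apply $\gamma$. The shadow $\shadow_\gamma=\{\xi : [o\,\xi]\text{ meets }B(\gamma o,R)\}$ then has $\mu_{\gamma o}(\shadow_\gamma)\ge c$, and hence $\mu(\shadow_\gamma)\ge ce^{-\delta|\gamma|}$.

For $T\geq0$, let $\xi_T$ be the point of $[o\,\xi]$ at distance $T$ from $o$. If $T-1<|\gamma|\le T$ and $\xi\in\shadow_\gamma$, then $\gamma o\in B(\xi_T,2R+1)$. For given $\xi$ and $T$, this holds for at most $N=\#\{\gamma:|\gamma|\le4R+2\}$ elements. So for continuous $\phi\ge0$ on $\overline\Omega$,
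\[
e^{-\delta T}\sum_{T-1<|\gamma|\le T}\phi(\gamma o)\ \le\ \frac Nc\int\sup_{B(\xi_T,2R+1)}\phi\ d\mu(\xi)\ \xrightarrow[T\to+\infty]{}\ \frac Nc\int\phi\,d\mu ,
\]
where the limit comes from Lemma~\ref{lem:contract}(a) and Proposition~\ref{prop:regular}.

Taking $\phi=1$ and summing a geometric series gives $\nu_T\{t\le r\}=O(e^{\delta r})$, uniformly in $T$ and $r$. Hence limits exist, and they give no mass to $\{t=-\infty\}$. Replacing $T$ by $T+r$ in the display bounds the $\xi$-marginal. The symmetry $\gamma\mapsto\gamma^{-1}$ bounds the $\xi'$-marginal.
\end{proof}

Each sum over $\Gamma$ that we need will be evaluated by the following form of the continuous mapping theorem.

\begin{lem}\label{lem:transfer}
Suppose that $\nu_T\to\nu$ along a sequence $T\to+\infty$. Let $w_T\colon\Gamma\to[-K,K]$ be functions with $w_T(\gamma)=0$ for $|\gamma|>T+K$, and let $w$ be a Borel function on $Z$. Assume that, for $\nu$-almost every $z$,
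\[
T_n\to+\infty\ \text{ and }\ z_{T_n}(\gamma_n)\to z\qquad\Longrightarrow\qquad w_{T_n}(\gamma_n)\to w(z).
\]
Then $e^{-\delta T}\sum_{\gamma}w_T(\gamma)\to\int w\,d\nu$ along the same sequence.
\end{lem}

\begin{proof}
Give each atom $z_T(\gamma)$ of $\nu_T$ the extra coordinate $u=w_T(\gamma)$. The resulting measures on $Z\times[-K,K]$ are relatively compact, and any limit $\tilde\nu$ projects to $\nu$. Each point of the support of $\tilde\nu$ is a limit of atoms, so $u=w(z)$ holds $\tilde\nu$-almost everywhere. Now integrate the continuous function $u$, which vanishes on the supports of all these measures outside the compact set $\{t\le K\}$.
\end{proof}

\section{Mixing of the geodesic flow}\label{sec:mixing}

In this section we prove the kernel formula, and deduce from it:

\begin{thm}\label{thm:mixing}
For all $F,H\in L^2(m_\Gamma)$,
\[
\int F\cdot(H\circ g^T)\,dm_\Gamma\xrightarrow[T\to+\infty]{}\frac1{\|m_\Gamma\|}\int F\,dm_\Gamma\int H\,dm_\Gamma .
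\]
\end{thm}

\subsection{The kernel formula}
A \textbf{test function} is a bounded continuous function $f(\eta,\xi,s)$ of the Hopf coordinates which vanishes when the foot-point is outside some ball $B(o,R)$. Elements of $C_c(S\Omega)$ are examples. Wherever $f\ne0$ we have $|s|\le R$ and $\gp\eta\xi\le R$. Integrating over stable horospheres gives the bounded function
\[
\hat f(\xi,s)=\int f(\eta,\xi,s)\,e^{2\delta\gp\eta\xi}\,d\mu(\eta),\qquad\text{with}\qquad\iint\hat f\,d\mu\,ds=\int f\,dm .
\]

\begin{prop}\label{prop:kernel}
Let $f,h$ be test functions. Along any sequence $T\to+\infty$ for which $\nu_T\to\nu$,
\begin{equation}\label{eq:kernel}
\int\bar f\cdot(\bar h\circ\iota\circ g^T)\,dm_\Gamma\longrightarrow\int_Z\int_\real\hat f(\xi,s)\,\hat h(\xi',t-s)\,ds\ e^{-\delta t}\,d\nu(\xi,\xi',t).
\end{equation}
\end{prop}

\begin{proof}
The left-hand side equals $\sum_\gamma\int f(v)\,h(\gamma^{-1}\iota g^Tv)\,dm(v)$. In the term indexed by $\gamma$, put $t=|\gamma|-T$ and write $v=(\eta,\gamma\zeta,s)$. By conformality and \eqref{eq:gromov},
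\[
d\mu(\gamma\zeta)=d\mu_{\gamma^{-1}o}(\zeta)=e^{-\delta|\gamma|+2\delta\gp\zeta{\gamma^{-1}o}}\,d\mu(\zeta).
\]
Moreover $\gamma^{-1}\iota g^Tv=(\zeta,\gamma^{-1}\eta,s')$, where
\[
s'=\beta_\eta(\gamma o,o)+\beta_\eta(o,\pi g^Tv)=t-s+2\gp\eta{\gamma\zeta}-2\gp\eta{\gamma o}.
\]
So this term is exactly $e^{-\delta T}w_T(\gamma)$, with
\[
w_T(\gamma)=e^{-\delta t}\iiint f(\eta,\gamma\zeta,s)\,h(\zeta,\gamma^{-1}\eta,s')\,e^{2\delta\gp\eta{\gamma\zeta}+2\delta\gp\zeta{\gamma^{-1}o}}\,d\mu(\eta)\,d\mu(\zeta)\,ds .
\]
We check the hypotheses of Lemma~\ref{lem:transfer}.

Let $R$ be a radius that works for both $f$ and $h$, and let $T\ge0$. Where the integrand is non-zero, we have $\pi v\in B(o,R)$ and $\pi g^Tv\in B(\gamma o,R)$. Hence $|t|\le2R$, $|s|\le R$, $\gp\eta{\gamma\zeta}\le R$, and
\[
2\gp\zeta{\gamma^{-1}o}=|\gamma|-\beta_{\gamma\zeta}(o,\gamma o)\le|\gamma|-(T-2R)\le4R .
\]
So the integrands and the weights $w_T$ are uniformly bounded, and $w_T(\gamma)=0$ for $|\gamma|>T+2R$.

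Now let $z_{T_n}(\gamma_n)\to(\xi,\xi',t)$, with $\xi,\xi'$ regular and $t$ finite. Almost all $\eta,\zeta$ are regular and satisfy $\eta\neq\xi$ and $\zeta\ne\xi'$. For these, Lemma~\ref{lem:contract}(b) gives $\gamma_n\zeta\to\xi$ and $\gamma_n^{-1}\eta\to\xi'$. By Lemma~\ref{lem:busemann}, $s'\to t-s$ and the integrand tends to
\[
f(\eta,\xi,s)\,e^{2\delta\gp\eta\xi}\cdot h(\zeta,\xi',t-s)\,e^{2\delta\gp\zeta{\xi'}}.
\]
By dominated convergence, $w_{T_n}(\gamma_n)\to e^{-\delta t}\int\hat f(\xi,s)\,\hat h(\xi',t-s)\,ds$.
\end{proof}

\subsection{Functions constant on both kinds of horospheres}\label{sub:biinv}
Let $E\subset L^2(m_\Gamma)$ be the closed subspace of functions whose lift to $S\Omega$ agrees almost everywhere with a function of $(\xi,s)$ alone. Let $JF=F\circ\iota$.

\begin{lem}\label{lem:biinv}
Every $F\in E\cap JE$ is constant.
\end{lem}

\begin{proof}
The lift of $F$ can be written almost everywhere both as $\Phi(\xi,s)$ and as $\Psi_\eta(2\gp\eta\xi-s)$. Replacing $F$ by $\arctan F$, and then convolving along the flow with an approximate identity, we may assume that $\Phi(\xi,\cdot)$ and $\Psi_\eta$ are continuous on $\real$. By Fubini's theorem, almost every $\eta$ then satisfies
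\[
\Phi(\xi,s)=\Psi_\eta(2\gp\eta\xi-s)\qquad\text{for almost every $\xi$ and all $s$.}
\]
Choose two such points $\eta\neq\eta'$, regular and in $\Lambda\smallsetminus\{\gamma_0^-,\gamma_0^+\}$. It suffices to show that $\Psi_\eta$ is constant. If it is not, then the set
\[
D=\{r\in\real:\Psi_{\eta'}=\Psi_\eta(\,\cdot+r)\}
\]
is closed and discrete. It contains $r(\xi):=2\gp\eta\xi-2\gp{\eta'}\xi$ for almost every $\xi$, and hence, by continuity, for every regular $\xi\in\Lambda\smallsetminus\{\eta,\eta'\}$.

The points $\xi_n=\gamma_0^n\eta$ tend to $\gamma_0^+$, so $r(\xi_n)$ is eventually constant. Let $A$ be a linear lift of $\gamma_0$ preserving $\cone$, so that $\xi_n=A^n\eta$ and $\alpha_{\xi_n}=\alpha_\eta\circ A^{-n}$. By \eqref{eq:algebraic}, there is a constant $\kappa$ such that
\[
u_n:=\alpha_\eta(A^{-n}\eta')\,\alpha_{\eta'}(A^n\eta)-\kappa\,\alpha_\eta(A^{-n}\eta)\,\alpha_\eta(A^n\eta)
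\]
vanishes for all large $n$. But $u_n$ is a linear function of $(A^{-1}\otimes A)^n$. By the Cayley--Hamilton theorem it satisfies a linear recurrence, and this can be run backwards because $A^{-1}\otimes A$ is invertible. Hence $u_0=0$, whereas $u_0=\alpha_\eta(\eta')\,\alpha_{\eta'}(\eta)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixing}}\label{sub:normal}
Let $U_TF=F\circ g^T$. Any sequence $T\to+\infty$ has a subsequence along which $\nu_T\to\nu$, and $U_T\to P$ in the weak operator topology. We must show that $P$ is the orthogonal projection onto the constants.

Fix $h\in C_c(S\Omega)$. The function $\hat h(\xi',t-s)$ is bounded and vanishes for $|t-s|>R$. By the bound on the $\xi$-marginal in Lemma~\ref{lem:shadow}, the right-hand side of \eqref{eq:kernel} is therefore a bounded linear functional of $\hat f\in L^1(\mu\otimes ds)$. It is represented by a bounded function $\Phi(\xi,s)$, and \eqref{eq:kernel} becomes
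\[
\int f\cdot(PJ\bar h)\,dm=\iint\hat f\,\Phi\,d\mu\,ds=\int f(\eta,\xi,s)\,\Phi(\xi,s)\,dm
\]
for all $f\in C_c(S\Omega)$. Thus $PJ\bar h\in E$. The functions $J\bar h$ are dense, so the range of $P$ lies in $E$.

Since $U_T^*=U_{-T}=JU_TJ$, the operators $U_{-T}$ converge weakly to $P^*=JPJ$, whose range lies in $JE$. The operator $P$ commutes with every $U_t$, hence with $P^*$. So the range of $P^*P=PP^*$ lies in $E\cap JE$, which consists of constants by Lemma~\ref{lem:biinv}. If $F$ has mean zero, it follows that $\|PF\|^2=\int (P^*PF)\,F\,dm_\Gamma=0$. As $P1=1$, the proof is complete. \qed

\section{Equidistribution of group orbits}\label{sec:orbits}

Now that the left-hand side of \eqref{eq:kernel} has a known limit, the formula determines $\nu$.

\begin{thm}\label{thm:orbits}
As $T\to+\infty$, the measures $\nu_T$ converge in $C_c(Z)^*$ to
\begin{equation}\label{eq:nu}
d\nu=\|m_\Gamma\|^{-1}\,d\mu(\xi)\,d\mu(\xi')\,e^{\delta t}\,dt ,
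\end{equation}
and Theorem~\ref{thm:A}(i) holds.
\end{thm}

\begin{proof}
For $\phi\in C(\overline\Omega)$ and $\psi\in C_c(\real)$, there is a test function with $\hat f(\xi,s)=\phi(\xi)\psi(s)$. Indeed, by a partition of unity we may assume that $\phi$ is supported in a set $W$ as in (F3), and we take
\[
f(\eta,\xi,s)=\chi(\eta)\,\phi(\xi)\,\psi(s)\,e^{-2\delta\gp\eta\xi},
\]
where $\chi\in C_c(W')$ and $\int\chi\,d\mu=1$. Choose $h$ in the same way for a second pair $\phi',\psi'$. By Proposition~\ref{prop:kernel} and Theorem~\ref{thm:mixing}, any limit $\nu$ satisfies
\[
\int\phi(\xi)\,\phi'(\xi')\,(\psi*\psi')(t)\,e^{-\delta t}\,d\nu=\frac1{\|m_\Gamma\|}\int\phi\,d\mu\int\phi'\,d\mu\int\psi*\psi'\,dt .
\]
Letting $\psi'$ run through an approximate identity gives \eqref{eq:nu}. By Lemma~\ref{lem:shadow}, the whole family $\nu_T$ converges.

Now fix $x,y\in\Omega$ and $\varphi\in C(\overline\Omega\times\overline\Omega)$. Let $w_T(\gamma)=\varphi(\gamma y,\gamma^{-1}x)$ if $d(x,\gamma y)\le T$, and $w_T(\gamma)=0$ otherwise. We have
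\[
d(x,\gamma y)=|\gamma|+\beta_{\gamma y}(x,o)+\beta_{\gamma^{-1}o}(y,o).
\]
By Lemmas~\ref{lem:contract}(a) and~\ref{lem:busemann}, Lemma~\ref{lem:transfer} therefore applies with
\[
w(\xi,\xi',t)=\varphi(\xi,\xi')\cdot\mathbf 1\{t+\beta_\xi(x,o)+\beta_{\xi'}(y,o)<0\},
\]
since the case of equality is $\nu$-null. Integrating in $t$, we find
\[
\delta\|m_\Gamma\|\int w\,d\nu=\iint\varphi(\xi,\xi')\,e^{-\delta\beta_\xi(x,o)}\,e^{-\delta\beta_{\xi'}(y,o)}\,d\mu(\xi)\,d\mu(\xi'),
\]
which is $\int\varphi\,d(\mu_x\otimes\mu_y)$.
\end{proof}

\section{Equidistribution of primitive closed geodesics}\label{sec:geodesics}

For a rank-one element $\gamma$ and $f\in C_c(S\Omega)$, let $\Leb_\gamma(f)=\int f(\gamma^-,\gamma^+,s)\,ds$, and put
\[
\Sigma_f(L)=\sum_{\substack{\gamma\text{ rank-one}\\ \ell(\gamma)\le L}}\Leb_\gamma(f).
\]

\begin{thm}\label{thm:geodesics}
For every $f\in C_c(S\Omega)$,
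\begin{equation}\label{eq:Sigma}
\delta e^{-\delta L}\,\Sigma_f(L)\xrightarrow[L\to+\infty]{}\frac1{\|m_\Gamma\|}\int f\,dm ,
\end{equation}
and Theorem~\ref{thm:A}(ii) holds.
\end{thm}

\begin{proof}
We may assume that $f\ge0$, with foot-points of its support in $B(o,R)$. Let $w_T(\gamma)=\Leb_\gamma(f)$ if $\gamma$ is rank-one with $\ell(\gamma)\le T$, and $w_T(\gamma)=0$ otherwise. These weights are at most $2R\|f\|_\infty$. If $w_T(\gamma)\ne0$, then the axis of $\gamma$ meets $B(o,R)$, so $|\gamma|\le T+2R$. By Lemma~\ref{lem:closing}, Lemma~\ref{lem:transfer} applies with
\[
w(\xi,\xi',t)=\mathbf 1\{t<2\gp{\xi'}\xi\}\cdot\int f(\xi',\xi,s)\,ds ,
\]
since the sets $\{\xi=\xi'\}$ and $\{t=2\gp{\xi'}\xi\}$ are $\nu$-null. Integrating $e^{\delta t}$ up to $2\gp{\xi'}\xi$ produces the density in \eqref{eq:sullivan}. So $\delta\|m_\Gamma\|\int w\,d\nu=\int f\,dm$, which is \eqref{eq:Sigma}.

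It remains to pass from group elements to primitive orbits. Let $c$ be a periodic orbit lifting to a rank-one axis, with least period $\ell(c)$. Let $v\in S\Omega$ lie above $c$, and let $N$ be the order of its stabilizer in $\Gamma$. The equation $\gamma v=g^uv$ has $N$ solutions $\gamma\in\Gamma$ if $u\in\ell(c)\ints$, and none otherwise. This has two consequences. First, the rank-one elements having a given oriented line above $c$ as axis consist of $N$ elements of translation length $k\ell(c)$ for each $k\ge1$. Second, the map $(\gamma,u)\mapsto\gamma g^uv$ is $N$-to-one from $\Gamma\times[0,\ell(c))$ onto the union of these lines, so $\ell(c)\,\dirac_c(\bar f)$ is $N$ times the integral of $f$ over this union. Therefore
\[
\Sigma_f(L)=\sum_{k\ge1}\theta(L/k),\qquad\text{where}\qquad\theta(L)=\sum_{c\in\Gr(L)}\ell(c)\,\dirac_c(\bar f).
\]

We conclude as one does with Chebyshev's functions in the prime number theorem. Only finitely many elements contribute to $\Sigma_f(1)$, so $\Sigma_f$ and $\theta$ vanish on some interval $[0,\epsilon]$. Hence
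\[
0\le\Sigma_f(L)-\theta(L)\le\frac L\epsilon\,\Sigma_f(L/2)=O(Le^{\delta L/2}),
\]
and \eqref{eq:Sigma} also holds with $\theta$ in place of $\Sigma_f$. By partial summation,
\[
\sum_{c\in\Gr(L)}\dirac_c(\bar f)=\frac{\theta(L)}L+\int_\epsilon^L\frac{\theta(u)}{u^2}\,du=\frac{\theta(L)}L+O\Big(\frac{e^{\delta L}}{L^2}\Big).
\]
After multiplication by $\delta Le^{-\delta L}$, this tends to $\|m_\Gamma\|^{-1}\int\bar f\,dm_\Gamma$, as required.
\end{proof}

\end{document}
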